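\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\ARO}{\mathrm{ARO}}
\newcommand{\ARM}{\mathrm{ARM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\pgd}{pgd}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
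\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Adams representability at uncountable cardinals]{Adams representability and pure global dimension at uncountable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adams representability, $\lambda$-pure global dimension, pure semisimplicity, ladder system, elementary submodel, continuum hypothesis}
\subjclass[2020]{18G80 (primary), 16E10, 55P42, 03E75 (secondary)}

\begin{abstract}
We prove that a compactly generated triangulated category satisfies Adams representability for objects at a regular cardinal $\lambda\geq\aleph_3$ if and only if it is pure semisimple. This gives a negative answer to the remaining half of a question of Rosick\'y. For the stable homotopy category, representability for objects holds at an uncountable regular $\lambda$ if and only if $\lambda=\aleph_1$ and the continuum hypothesis is true. The same tools show that the $\lambda$-pure global dimension of any ring is $0$ or $\infty$ once $\lambda>\aleph_\omega$, and they determine the $\lambda$-pure global dimension of $\Z$ for every uncountable regular $\lambda$.
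\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper deals with two problems, each depending on an uncountable regular cardinal $\lambda$:
\begin{enumerate}
\item whether cohomology theories defined on the $\lambda$-compact objects of a triangulated category are representable, and
\item how long a resolution of a module by direct sums of $<\lambda$-presented modules has to be.
\end{enumerate}
For large $\lambda$, the answers (Theorems~\ref{t:aro} and~\ref{t:rings}) are dichotomies governed by one algebraic condition, pure semisimplicity. For small $\lambda$, cardinal arithmetic enters (Corollary~\ref{c:spectra} and Theorem~\ref{t:pid}). All the results are theorems of ZFC.

\smallskip

Let $\T$ be a compactly generated triangulated category and $\T^\lambda$ its subcategory of $\lambda$-compact objects. Following Muro and Ravent\'os \cite{MR}, we consider \emph{Adams representability for objects} and \emph{for morphisms}:
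\begin{description}
\item[$\ARO_\lambda$] Every cohomological functor $(\T^\lambda)^{\mathrm{op}}\to\mathrm{Ab}$ which sends coproducts of fewer than $\lambda$ objects to products is isomorphic to $\T(-,X)|_{\T^\lambda}$ for some $X\in\T$.
\item[$\ARM_\lambda$] Every natural transformation $\T(-,X)|_{\T^\lambda}\to\T(-,Y)|_{\T^\lambda}$ is induced by a morphism $X\to Y$.
\end{description}
For $\lambda=\aleph_0$, both statements hold in the stable homotopy category by Adams \cite{Ad}, and more generally whenever the compact objects form a countable category \cite{N1}. Both can fail in derived categories of rings \cite{N1,Be,CKN}. Rosick\'y \cite{Ro} proposed that, in the presence of a combinatorial model, they are restored at arbitrarily large cardinals. A gap in the proof turned this into a question, which drew attention because of its consequences for Brown representability of the dual category \cite{N3}.

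For morphisms, the question was answered by Bazzoni and \v S\v tov\'\i\v cek \cite{BS}. They showed that the $\lambda$-pure global dimension of many rings, $\Z$ among them, exceeds $1$ for all uncountable regular $\lambda$ (see also \cite{BG}), and deduced that $\ARM_\lambda$ fails in the derived categories of these rings. Representability for objects was taken up in \cite{MR}. It is proved there that, over a hereditary ring, $\ARO_\lambda$ amounts to the $\lambda$-pure global dimension being at most $2$; that $\ARO_\lambda$ fails over certain rings when $\aleph_2\leq\lambda<\aleph_\omega$; and that the continuum hypothesis implies $\ARO_{\aleph_1}$ for spectra. To the best of our knowledge, it remained open whether $\ARO_\lambda$ always holds for arbitrarily large $\lambda$, and whether it does so for spectra or for $\mathbf D(\Z)$.

We show that $\ARO_\lambda$ fails for \emph{all} regular $\lambda\geq\aleph_3$ in \emph{every} compactly generated category which is not pure semisimple. For spectra and for $\mathbf D(\Z)$, we also decide the two remaining cases: $\ARO_{\aleph_2}$ is false, and $\ARO_{\aleph_1}$ is equivalent to the continuum hypothesis.

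On the side of modules, we prove that each ring which is not right pure semisimple has $\lambda$-pure global dimension at least $m$ as soon as $\lambda\geq\aleph_m$. For $\Z$, the dimension is $n+1$ if $2^{<\lambda}=\aleph_n$ with $n<\omega$, and it is infinite otherwise.

\smallskip

The method has a parallel in the work of \v Saroch and \v S\v tov\'\i\v cek \cite{SS}. They study a large module through its direct systems of small modules, express the vanishing of $\Ext^1$ by a condition on $1$-cocycles of such a system \cite[Lemma~1.3]{SS}, and test this condition on a cocycle with values in a large direct sum. Closing off under the supports of a trivialization then forces certain maps to extend \cite[Theorem~1.9]{SS}. Our argument concerns $m$-cocycles. It uses $m$ closure points, coming from elementary submodels of cardinalities $\aleph_0,\dots,\aleph_{m-1}$. That each further aleph should raise a homological dimension by one is an idea of Osofsky \cite{Os} and Mitchell \cite{Mi}. The additional difficulty here is that the relative projective modules need not be direct sums of finitely, or even countably, generated ones.

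\smallskip

Section~\ref{sec:tools} fixes the notation and states the lower bound on which the two dichotomies rest, Theorem~\ref{t:bound}. We apply it to rings in Section~\ref{sec:rings} and to triangulated categories in Section~\ref{sec:adams}. Its proof occupies Sections~\ref{sec:set} and~\ref{sec:mod}. The appendix recalls, with proofs, the known upper bounds which we need.

\section{Bar complexes and general tools}
\label{sec:tools}

Throughout, $\lambda$ is an uncountable regular cardinal. For a small preadditive category $\C$, for instance a ring, $\Mod\C$ is the category of additive functors $\C^{\mathrm{op}}\to\mathrm{Ab}$. We call its objects modules, and $\pd$ denotes the projective dimension. The category $\C$ is \emph{right perfect} if all flat modules are projective. We use Bass' Theorem~P in the following form (\cite{Ba}; see \cite{Si} or \cite[Appendix~B]{JL} for categories): if $\C$ is not right perfect, then some sequence $F_0\to F_1\to\cdots$ of finitely generated projective modules has a non-projective direct limit.

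A complex is \emph{$\lambda$-pure exact} if $\Hom(L,-)$ makes it exact for each $<\lambda$-presented module $L$. The corresponding \emph{$\lambda$-pure projective} modules are the direct summands of direct sums of $<\lambda$-presented ones. We write $\pd_\lambda M$ for the least length of a $\lambda$-pure exact resolution of $M$ by $\lambda$-pure projective modules. The \emph{$\lambda$-pure global dimension} $\pgd_\lambda R$ of a ring $R$ is the supremum of $\pd_\lambda M$ over all right $R$-modules $M$.

\begin{defn}
Let $\M=(M_i,f_{ji}\mid i<j\in I)$ be a direct system over a directed poset. Its \emph{bar complex} $B(\M)$ has the terms $B_n=\bigoplus_{i_0<\dots<i_n}M_{i_0}$ for $n\geq0$. Writing $x[i_0,\dots,i_n]$ for $x\in M_{i_0}$ placed in the indicated summand, the differential is
\[
\partial\bigl(x[i_0,\dots,i_n]\bigr)=f_{i_1i_0}(x)[i_1,\dots,i_n]+\sum_{k=1}^n(-1)^k\,x[i_0,\dots,\widehat{i_k},\dots,i_n].
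\]
We say that a chain complex $B$ in an additive category \emph{splits in degree $m$}, where $m\geq1$, if there is $s\colon B_{m-1}\to B_m$ with $\partial_ms\partial_m=\partial_m$.
\end{defn}

Additive functors preserve splitting in degree $m$. A projective resolution of $M$ splits in degree $m$ if and only if $\pd M<m$. The next lemma is standard.

\begin{lem}\label{l:bar}
Let $\M$ be a direct system of modules and $M=\varinjlim\M$.
\begin{enumerate}
\item $B(\M)$ is a resolution of $M$. If $\Ext^n(M_i,K)=0$ for all $i\in I$ and $n>0$, then $\Ext^n(M,K)\cong H^n\Hom(B(\M),K)$ for all $n\geq0$.
\item Suppose that $I$ is $\lambda$-directed and all $M_i$ are $<\lambda$-presented. Then the following are equivalent for $m\geq1$:
\begin{enumerate}
\item $\pd_\lambda M<m$;
\item $B(\M)$ splits in degree $m$;
\item $H^m\Hom(B(\M),\Img\partial_m)=0$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
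For $j\in I$, the bar complex of $(M_i\mid i\leq j)$, augmented by $M_j$, is contractible: a contraction is given, up to sign, by appending the vertex $j$. The augmented complex $B(\M)\to M$ is the direct limit of these complexes, so it is exact. Under the hypothesis of (1), its terms $B_n$ are $\Hom(-,K)$-acyclic, which gives the formula.

In (2), the functor $\Hom(L,-)$ commutes with this direct limit for each $<\lambda$-presented $L$. Hence $B(\M)$ is a $\lambda$-pure projective resolution. So (a) says that $\Coker\partial_m$ is $\lambda$-pure projective, that is, $\Img\partial_m$ is a direct summand of $B_{m-1}$. In this case $\Img\partial_m$ is $\lambda$-pure projective, the $\lambda$-pure epimorphism $B_m\to\Img\partial_m$ splits, and (b) follows. If (b) holds, then each $m$-cocycle $\varphi$ vanishes on $\Img(1-s\partial_m)\subseteq\Ker\partial_m=\Img\partial_{m+1}$. Thus $\varphi=\varphi s\partial_m$ is a coboundary, which gives (c). Finally, (c) applied to the cocycle $\partial_m\colon B_m\to\Img\partial_m$ yields a retraction of $B_{m-1}$ onto $\Img\partial_m$.
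\end{proof}

We can now state the main tool. It is proved in Sections~\ref{sec:set} and~\ref{sec:mod}, which do not depend on the two sections in between.

\begin{thm}\label{t:bound}
Assume that $\C$ is not right perfect. Then there is a $\lambda$-directed system of $<\lambda$-presented flat modules whose direct limit $M$ satisfies $\pd M\leq1$, and $\pd_\lambda M\geq m$ for each $m<\omega$ with $\aleph_m\leq\lambda$.
\end{thm}

\section{\texorpdfstring{$\lambda$}{Lambda}-pure global dimension of rings}
\label{sec:rings}

A ring is \emph{right pure semisimple} if each right module is a direct summand of a direct sum of finitely presented modules. Such a ring has $\pgd_\lambda R=0$ for all $\lambda$.

\begin{thm}\label{t:rings}
Let $R$ be a ring which is not right pure semisimple. If $m<\omega$ and $\lambda\geq\aleph_m$, then $\pgd_\lambda R\geq m$. In particular, $\pgd_\lambda R=\infty$ whenever $\lambda>\aleph_\omega$.
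\end{thm}

\begin{proof}
Let $\C$ be a skeleton of the category of finitely presented right $R$-modules. The functor $N\mapsto\Hom_R(-,N)|_\C$ is an equivalence between $\Mod R$ and the category of flat $\C$-modules, and it preserves direct sums and direct limits \cite[Appendix~B]{JL}. Its inverse is the evaluation at $R$, which takes $<\lambda$-presented $\C$-modules to $<\lambda$-presented $R$-modules. Our assumption says that $\C$ is not right perfect. The system from Theorem~\ref{t:bound} therefore corresponds to a $\lambda$-directed system of $<\lambda$-presented $R$-modules, and the two bar complexes split in the same degrees. Now use Lemma~\ref{l:bar}(2).
\end{proof}

Below $\aleph_\omega$, this bound need not be the exact value. For the rest of the section, let $R$ be a principal ideal domain with infinitely many maximal ideals. We denote its field of fractions by $Q$ and fix pairwise non-associated primes $p_j$, $j<\omega$. We will encode a poset in torsion-free modules by the classical technique of distinguished submodules, see \cite{Co}.

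\begin{defn}
A \emph{configuration} is a free $R$-module $U$ together with a sequence $(U_j\mid j<\omega)$ of direct summands. Let $\mathcal V$ be the category of $Q$-vector spaces equipped with a sequence of subspaces, with the linear maps preserving these subspaces as morphisms. A configuration $U$ determines the object $QU=(Q\otimes_RU,(Q\otimes_RU_j)_{j<\omega})$ of $\mathcal V$. We call $U$ \emph{rigid} if $\End_{\mathcal V}(QU)=Q$.
\end{defn}

\begin{lem}\label{l:rigid}
Let $\mu=\aleph_k$ with $k<\omega$, and put $\nu=|R|^\mu$. There is a direct system of configurations $(W^a\mid a\subseteq\nu)$ and inclusions such that:
\begin{enumerate}
\item $W^a$ has rank $1+\mu\cdot|a|$;
\item $\Hom_{\mathcal V}(QW^a,QW^b)$ consists of the scalar multiples of the inclusion if $a\subseteq b$, and it is zero otherwise;
\item $\Hom_{\mathcal V}(QW^a,-)$ preserves direct sums of objects of the form $QW^b$.
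\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that we have a rigid configuration $U$ of rank $\mu$. The module $\Hom_R(U,R)\cong R^\mu$ has rank at least $|R|$, as the sequences $(1,r,r^2,\dots)$, $r\in R$, are linearly independent. Since it has $\nu$ elements, its rank is $\nu$. Choose linearly independent $g_\alpha\in\Hom_R(U,R)$, $\alpha<\nu$. Put $W^a=R\oplus U^{(a)}$, with the following distinguished summands: $R$, $U^{(a)}$, the graph of $(g_\alpha)_{\alpha\in a}\colon U^{(a)}\to R$, and $U_j^{(a)}$ for all $j<\omega$.

A morphism $QW^a\to QW^b$ acts as a scalar $c$ on the first summand. By the rigidity of $U$, it acts on the second one as a column-finite matrix of scalars $(c_{\beta\alpha})$. Preservation of the graph means that $cg_\alpha=\sum_{\beta\in b}c_{\beta\alpha}g_\beta$ for all $\alpha\in a$. If $c=0$, the morphism is therefore zero. If $c\neq0$, then $a\subseteq b$ and the morphism is $c$ times the inclusion. This proves (2). It also shows that a nonzero morphism does not vanish at $1\in R$, which gives (3).

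It remains to find $U$, and we use induction on $k$. For $k=0$, take a free module with basis $(e_i\mid i<\omega)$ and distinguish all $Re_i$ and all $R(e_i+e_{i+1})$. A rigid configuration of rank $\mu$ yields the rigid configuration $W^a$ of rank $\mu^+$ on choosing $|a|=\mu^+\leq\nu$.
\end{proof}

As usual, $|R|^{<\lambda}=\sup_{\mu<\lambda}|R|^\mu$. This cardinal is at least $\lambda$.

\begin{thm}\label{t:pid}
Let $R$ be a principal ideal domain with infinitely many maximal ideals. Then
\[
\pgd_\lambda R=\begin{cases}n+1&\text{if }|R|^{<\lambda}=\aleph_n\text{ with }n<\omega,\\ \infty&\text{if }|R|^{<\lambda}\geq\aleph_\omega.\end{cases}
\]
The supremum of $\pd_\lambda G$ over the torsion-free modules $G$ has the same value.
\end{thm}

\begin{proof}
A skeleton of the category of $<\lambda$-presented modules has at most $|R|^{<\lambda}$ morphisms, so the upper bound is Lemma~\ref{l:upper}. If $\lambda>\aleph_\omega$, the lower bound is Theorem~\ref{t:bound} for the non-perfect ring $R$. We may thus assume that $\lambda=\mu^+$ with $\mu=\aleph_k$, $k<\omega$. Given $n<\omega$ with $\lambda\leq\aleph_n\leq|R|^\mu$, we have to find a torsion-free $G$ with $\pd_\lambda G\geq n+1$.

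For a configuration $U$, put $G(U)=U+\sum_jR[1/p_j]U_j\subseteq Q\otimes_RU$. In the opposite direction, consider the functor
\[
\Phi\colon\Mod R\to\mathcal V,\qquad\Phi(N)=\Bigl(Q\otimes_RN,\ \bigl(Q\otimes_R\textstyle\bigcap_{l<\omega}p_j^lN\bigr)_{j<\omega}\Bigr),
\]
which preserves direct sums. If $U=U_j\oplus U'$, then $G(U)\subseteq QU_j\oplus R_{(p_j)}U'$, and the last summand is free over $R_{(p_j)}$. Hence $U_j\subseteq\bigcap_lp_j^lG(U)\subseteq QU_j$, so that $\Phi(G(U))=QU$.

Let $I$ be the poset of all subsets of $\omega_n$ of cardinality $<\lambda$. It is $\lambda$-directed and has cofinality $\aleph_n$. The system $\mathcal G=(G(W^a)\mid a\in I)$ consists of $<\lambda$-presented torsion-free modules. Let $G$ be its direct limit.

Define an additive functor $\Psi$ from $\Mod R$ to the category of functors $I^{\mathrm{op}}\to\Mod Q$ by $\Psi(N)(a)=\Hom_{\mathcal V}(QW^a,\Phi(N))$. By Lemma~\ref{l:rigid}, $\Psi(G(W^b))$ is the projective functor represented by $b$, and $\Psi(B(\mathcal G))$ is the bar complex of these functors. So $\Psi(B(\mathcal G))$ is a projective resolution of the constant functor $Q$. Mitchell's theorem \cite{Mi} states that, over a directed poset of cofinality $\aleph_n$, this constant functor has projective dimension $n+1$. Consequently, $B(\mathcal G)$ does not split in degree $n+1$, and $\pd_\lambda G\geq n+1$ by Lemma~\ref{l:bar}(2).
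\end{proof}

\begin{exm}
The equality $\pgd_{\aleph_1}\Z=2$ is equivalent to the continuum hypothesis. More generally, $\pgd_{\aleph_{k+1}}\Z=k+2$ if and only if $2^{\aleph_k}=\aleph_{k+1}$.
\end{exm}

\section{Adams representability}
\label{sec:adams}

In this section, $\T$ is a compactly generated triangulated category with suspension $\Sigma$, and $\T^c$ is its subcategory of compact objects. Then $\T^\lambda$ is the smallest triangulated subcategory which contains $\T^c$ and is closed under coproducts of fewer than $\lambda$ objects. It is essentially small, and each morphism from an object of $\T^\lambda$ to a coproduct factors through a subcoproduct with fewer than $\lambda$ terms \cite[Chapters~3 and~4]{N2}. We work with the two restricted Yoneda functors
\[
y\colon\T\to\Mod\T^c\qquad\text{and}\qquad h\colon\T\to\Mod\T^\lambda.
\]
Here $\Mod\T^\lambda$ consists of \emph{all} additive functors $(\T^\lambda)^{\mathrm{op}}\to\mathrm{Ab}$.

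We recall some facts from \cite{Kr,Be}. The flat $\T^c$-modules are the cohomological functors. The functor $y$ identifies the category $\Add\T^c$ of summands of coproducts of compact objects with the category of projective $\T^c$-modules, and $\T(P,Y)\cong\Hom(yP,yY)$ for all $P\in\Add\T^c$ and $Y\in\T$. One calls $\T$ \emph{pure semisimple} if $\T=\Add\T^c$; this happens if and only if $\T^c$ is right perfect.

Note also that if $yf$ is a monomorphism, then so is $y\Sigma f$, and hence $y$ takes the cone of $f$ to $\Coker(yf)$. The same applies to $h$. In particular, each $\T^c$-module of projective dimension at most $1$ has the form $yY$.

For derived categories of hereditary rings, representability is tied to pure global dimension in \cite{CKN,MR}. The following proposition is modelled on one direction of those results. It needs no hypothesis on $\T$, because it concerns only modules of projective dimension at most $1$.

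\begin{prop}\label{p:key}
Let $M\in\Mod\T^c$ with $\pd M\leq1$.
\begin{enumerate}
\item If $\T$ satisfies $\ARM_\lambda$, then $\pd_\lambda M\leq1$.
\item If $\T$ satisfies $\ARO_\lambda$, then $\pd_\lambda M\leq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Using Eilenberg's swindle, choose a triangle
\[
P'\overset{d}\longrightarrow P\overset{p}\longrightarrow X\overset{w}\longrightarrow\Sigma P'
\]
where $P'$ and $P$ are coproducts of compact objects and $yd$ is a monomorphism with cokernel $M$. Let $I$ be the poset of all pairs $i=(P_i',P_i)$ of subcoproducts with fewer than $\lambda$ terms such that $d$ restricts to a map $d_i\colon P'_i\to P_i$. It is $\lambda$-directed, and we have $yd=\varinjlim yd_i$ and $hd=\varinjlim hd_i$. The modules $M_i=\Coker(yd_i)$ are $<\lambda$-presented, satisfy $\pd M_i\leq1$, and form a system $\M$ with direct limit $M$.

Modules of projective dimension at most $1$ are closed under direct sums and kernels of epimorphisms. Hence all the modules $\Img\partial_m$ in $B(\M)$ have projective dimension at most $1$, and so they lie in the essential image of $y$. By Lemma~\ref{l:bar}(2), it suffices to show, for each $Y\in\T$, that the group
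\[
A^m=H^m\Hom(B(\M),yY)
\]
vanishes for $m=2$ in case (1), and for $m=3$ in case (2).

\smallskip

We first express $A^m$ in terms of $\Mod\T^\lambda$. For any $Z\in\T$, we have $\Hom(hP_i,hZ)\cong\T(P_i,Z)\cong\Hom(yP_i,yZ)$. Applying Lemma~\ref{l:bar}(1) to the systems $(hP_i)$ and $(yP_i)$ of projective modules, we get $\Ext^n(hP,hZ)\cong\Ext^n(yP,yZ)$. Thus
\begin{equation}\label{eq:proj}
\Hom(hP,hZ)\cong\T(P,Z)\qquad\text{and}\qquad\Ext^n(hP,hZ)=0\quad\text{for }n>0,
\end{equation}
and likewise for $P'$.

Complete each $d_i$ to a triangle $P_i'\to P_i\overset{p_i}\to X_i\overset{w_i}\to\Sigma P_i'$ in $\T^\lambda$. The module $C_i=\Coker(hd_i)$ has the projective resolution
\[
\cdots\to h\Sigma^{-1}P_i\to h\Sigma^{-1}X_i\to hP_i'\to hP_i.
\]
Since $hY$ is cohomological, $\Ext^n(C_i,hY)=0$ for $n>0$. Moreover, $\Hom(C_i,hY)\cong\Hom(M_i,yY)$ naturally in $i$. So Lemma~\ref{l:bar}(1) gives $A^m\cong\Ext^m(C,hY)$, where $C=\varinjlim C_i=\Coker(hd)$.

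Put $D=\Img(hw)=\Ker(h\Sigma d)$. We identify $C$ with $\Img(hp)$, so that there is an exact sequence $0\to C\to hX\to D\to0$. Shift dimensions along $0\to\Ker(hd)\to hP'\to hP\to C\to0$ using \eqref{eq:proj}, and apply the autoequivalence of $\Mod\T^\lambda$ induced by $\Sigma$. The result is
\begin{align*}
A^2&\cong\Coker\bigl(\Hom(h\Sigma P',h\Sigma Y)\to\Hom(D,h\Sigma Y)\bigr),\\
A^3&\cong\Ext^1(D,h\Sigma Y).
\end{align*}

\smallskip

(1). Let $\tau\colon D\to h\Sigma Y$. By $\ARM_\lambda$, the composite $hX\to D\to h\Sigma Y$ equals $hf$ for some $f\colon X\to\Sigma Y$. Then $h(fp)=0$, so $fp=0$ by \eqref{eq:proj}. Hence $f=f'w$ for some $f'\colon\Sigma P'\to\Sigma Y$, and $hf'$ extends $\tau$. Therefore $A^2=0$.

\smallskip

(2). Consider an extension $0\to h\Sigma Y\to E\overset{\pi}\to D\to0$ and form the pullback $H=hX\times_DE$. It fits into exact sequences
\[
0\to h\Sigma Y\to H\overset{q}\to hX\to0\qquad\text{and}\qquad0\to C\overset{j}\to H\to E\to0,
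\]
where $qj$ is the inclusion of $C$. By the first one, $H$ is cohomological and sends coproducts of fewer than $\lambda$ objects to products. By $\ARO_\lambda$, we may assume that $H=hZ$.

By \eqref{eq:proj}, the composite $hP\to C\overset{j}\to hZ$ is induced by a morphism $P\to Z$ which vanishes after composing with $d$. We can write this morphism as $gp$ with $g\colon X\to Z$. Then $hg\colon hX\to H$ restricts to $j$ on $C$, and so it induces a map $\sigma\colon D\to E$. We claim that $\pi\sigma=1_D$. Note that $\pi\sigma$ is induced by the endomorphism $\theta=q\circ hg$ of $hX$, and that $\theta$ is the identity on $C$.

Complete the inclusions $P'_i\to P'$ and $P_i\to P$ to a morphism of triangles by a map $x_i\colon X_i\to X$. Since $D=\varinjlim\Ker(h\Sigma d_i)=\varinjlim\Img(hw_i)$, the elements $wx_i\in D(X_i)$ generate $D$. Put $u=\theta(x_i)-x_i\in\T(X_i,X)$. As $x_ip_i\in C(P_i)$, the naturality of $\theta$ gives $up_i=0$. So $u=u'w_i$ for some $u'\colon\Sigma P'_i\to X$. Now $\Sigma d\circ wu'=0$, the map $y\Sigma d$ is a monomorphism, and $\Sigma P_i'\in\Add\T^c$. It follows that $wu'=0$. Hence
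\[
\pi\sigma(wx_i)=w\theta(x_i)=wx_i+wu'w_i=wx_i,
\]
which proves the claim. The extension splits, and so $A^3=0$.
\end{proof}

We are in a position to answer Rosick\'y's question for objects.

\begin{thm}\label{t:aro}
The following conditions are equivalent for a compactly generated triangulated category $\T$:
\begin{enumerate}
\item $\T$ satisfies $\ARO_\lambda$ for some regular $\lambda\geq\aleph_3$;
\item $\T$ satisfies $\ARM_\lambda$ for some regular $\lambda\geq\aleph_2$;
\item $\T$ is pure semisimple;
\item $\T$ satisfies $\ARO_\lambda$ and $\ARM_\lambda$ for all uncountable regular $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Longrightarrow(3)$ and $(2)\Longrightarrow(3)$. If $\T$ is not pure semisimple, Theorem~\ref{t:bound} applies to a skeleton of $\T^c$. It gives a module $M$ with $\pd M\leq1$ such that $\pd_\lambda M\geq3$ in case (1), and $\pd_\lambda M\geq2$ in case (2). This contradicts Proposition~\ref{p:key}.

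$(3)\Longrightarrow(4)$. Let $H$ be a functor as in $\ARO_\lambda$. Each $L\in\T^\lambda$ is a summand of a coproduct of compact objects, and hence of a coproduct of fewer than $\lambda$ of them. The natural map $H(L)\to\Hom(yL,H|_{\T^c})$, being bijective for compact $L$, is therefore bijective for all $L\in\T^\lambda$. The module $H|_{\T^c}$ is flat, hence projective, hence of the form $yZ$. Thus $H\cong hZ$. For the same reason, a natural transformation $hX\to hY$ is determined by its restriction $yX\to yY$, and the latter is induced by a morphism since $X\in\Add\T^c$.

Clearly, (4) implies (1) and (2).
\end{proof}

In many categories, Theorem~\ref{t:pid} takes care of the smaller cardinals as well.

\begin{thm}\label{t:small}
Let $R$ be a principal ideal domain with infinitely many maximal ideals. Suppose that there are $S\in\T^c$ and a ring homomorphism $R\to\End_\T(S)$ which is a split monomorphism of $R$-bimodules. Then $\ARM_\lambda$ fails for each uncountable regular $\lambda$, and $\ARO_\lambda$ fails unless $\lambda=|R|^{\aleph_0}=\aleph_1$.
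\end{thm}

\begin{proof}
Let $G$ be a torsion-free $R$-module and put $M=G\otimes_RyS$. Since $G$ is flat, tensoring a free resolution of $G$ of length $1$ with $yS$ shows that $\pd M\leq1$.

Write $G$ as the direct limit of a $\lambda$-directed system $\mathcal G$ of $<\lambda$-presented modules. Then $\mathcal G\otimes_RyS$ is such a system for $M$. If its bar complex splits in degree $m$, then so does its value at $S$, the complex of right $R$-modules $B(\mathcal G)\otimes_R\End_\T(S)$. This complex has $B(\mathcal G)$ as a direct summand, so $B(\mathcal G)$ splits in degree $m$ too. By Lemma~\ref{l:bar}(2), $\pd_\lambda G\leq\pd_\lambda M$.

By Proposition~\ref{p:key} and Theorem~\ref{t:pid}, $\ARM_\lambda$ would force $|R|^{<\lambda}\leq\aleph_0$, which is impossible. Similarly, $\ARO_\lambda$ forces $|R|^{<\lambda}=\aleph_1$, that is, $\lambda=|R|^{\aleph_0}=\aleph_1$.
\end{proof}

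\begin{cor}\label{c:spectra}
Let $\T$ be the stable homotopy category or $\mathbf D(\Z)$, and let $\lambda$ be an uncountable regular cardinal. Then $\ARM_\lambda$ fails, and $\ARO_\lambda$ holds if and only if $\lambda=\aleph_1=2^{\aleph_0}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:small} with $R=\Z$, taking for $S$ the sphere spectrum or $\Z$. The if part is due to Muro and Ravent\'os \cite{MR}; see Lemma~\ref{l:CH}.
\end{proof}

\begin{exm}
Let $k$ be a field with $|k|\geq\aleph_2$ and $\T=\mathbf D(k\langle t_1,t_2\rangle)$. By \cite{CKN}, $\T$ does not satisfy $\ARO_{\aleph_0}$. Theorem~\ref{t:small} applies with $R=k[t_1]$ and $S=k\langle t_1,t_2\rangle$. Hence Adams representability for objects fails in $\T$ at every infinite regular cardinal.
\end{exm}

\begin{rem}
By Corollary~\ref{c:spectra}, one cannot prove Theorem~\ref{t:aro} in ZFC with $\aleph_1$ in place of $\aleph_3$. We do not know whether $\aleph_2$ would do for all $\T$. Nor do our arguments cover well generated categories which are not compactly generated.
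\end{rem}

\section{Lower bound --- set theoretical part}
\label{sec:set}

Fix $1\leq m<\omega$ with $\aleph_m\leq\lambda$, and let $z$ be any set. Choose a regular cardinal $\chi$ large enough that $z$ and the power set of $\lambda$ belong to $H(\chi)$, and fix a well-ordering $<^*$ of $H(\chi)$. By a \emph{model}, we mean an elementary submodel of $(H(\chi),\in,<^*)$ which has $\lambda$ and $z$ as elements.

We need $m$ nested subsets of $\lambda$ and $m$ models such that the $k$th model contains all the sets except for the $k$th one. The statement is in the spirit of Kuratowski's free set theorem \cite{Ku}, and the proof uses the familiar internally approachable chains.

\begin{lem}\label{l:flag}
There are models $N_1,\dots,N_m$ with $|N_k|=\aleph_{k-1}$ and with the following properties. Put
\[
Z_k=N_k\cap\dots\cap N_m,\qquad Y_k=Z_k\cap\lambda,\qquad\gamma_k=\sup Y_k\qquad(1\leq k\leq m),
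\]
and $\gamma_{m+1}=\lambda$. Then:
\begin{enumerate}
\item $Z_k\in N_l$ whenever $k\neq l$;
\item no $Y_k$ has a largest element, and $\gamma_1<\dots<\gamma_m<\lambda$;
\item $N_k$ contains no ordinal $\beta$ with $\gamma_k\leq\beta<\gamma_{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose $N_m,N_{m-1},\dots,N_1$ in this order. For $k\geq2$, let $N_k$ be the union of a continuous increasing chain $(N_k^\xi\mid\xi<\omega_{k-1})$ of models of cardinality $\aleph_{k-2}$. We require that $\xi$ and $N_k^\xi$ be elements of $N_k^{\xi+1}$, and that the chains chosen for all $l>k$ be elements of $N_k^0$. Finally, let $N_1$ be a countable model which has all the chains as elements. Then $\omega_{k-1}\subseteq N_k$ for each $k$, and $N_l\in N_k$ for $k<l$.

Let $k<m$. Each element of $N_k$ of cardinality at most $\aleph_{k-1}$ is a subset of $N_k$. Hence $\xi_k=N_k\cap\omega_k$ is a limit ordinal below $\omega_k$, and $N_{k+1}^\xi\subseteq N_k$ for all $\xi<\xi_k$. Conversely, by elementarity, each element of $N_k\cap N_{k+1}$ lies in $N_{k+1}^\xi$ for some $\xi<\xi_k$. Therefore
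\begin{equation}\label{eq:meet}
N_k\cap N_{k+1}=N_{k+1}^{\xi_k}\in N_{k+1}.
\end{equation}

(1). For $l<k$, this follows from $N_k,\dots,N_m\in N_l$. For $l>k$, we use downward induction on $k$. If $l=k+1$, then $Z_k$ is the intersection of the sets $N_k\cap N_{k+1},N_{k+2},\dots,N_m$, all of which belong to $N_l$ by \eqref{eq:meet}. If $l>k+1$, then $Z_{k+1}$ belongs to $N_l$ by the inductive hypothesis, and it also belongs to $N_k$. So both these models contain the $<^*$-least surjection $e\colon\omega_k\to Z_{k+1}$. By elementarity, $Z_k=N_k\cap Z_{k+1}=e[\xi_k]$. Since $\xi_k\in\omega_k\subseteq N_l$, we get $Z_k\in N_l$.

(2). Each $Y_k$ contains $0$, is closed under ordinal successors and has cardinality $<\lambda$. For $k<m$, part (1) gives $\gamma_k\in Y_{k+1}$, whence $\gamma_k<\gamma_{k+1}$.

(3). Let $\beta\in N_k$ with $\beta<\gamma_{k+1}$. If $k=m$, then $\beta\in Y_m$, and so $\beta<\gamma_m$. If $k<m$, then $Y_{k+1}\in N_k$. Thus the least element of $Y_{k+1}$ above $\beta$ belongs to $N_k\cap Y_{k+1}=Y_k$, and again $\beta<\gamma_k$.
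\end{proof}

\section{Lower bound --- modules}
\label{sec:mod}

Assume that $\C$ is not right perfect. Fix a sequence $F_0\overset{f_0}\to F_1\overset{f_1}\to\cdots$ of finitely generated projective modules whose direct limit $F$ is not projective. Put $P=\bigoplus_{n<\omega}F_n$, with inclusions $\iota_n\colon F_n\to P$. We have the non-split exact sequence
\[
0\longrightarrow P\overset{d}\longrightarrow P\longrightarrow F\longrightarrow0,\qquad d\iota_n=\iota_n-\iota_{n+1}f_n.
\]
The following is a variant of the ladder system modules of Shelah and Eklof; see \cite{EM}, and \cite{Tr} for non-perfect rings. We attach all ladders at once.

\begin{constr}\label{con:ladder}
A \emph{ladder} in a set $X$ of ordinals is a strictly increasing map $\eta\colon\omega\to X$. It determines the map $e_\eta\colon P\to P^{(X)}$ which sends $F_n$ identically to the summand $F_n$ of the $\eta(n)$th copy of $P$. For a set $\Lambda$ of ladders in $X$, let $M(X,\Lambda)$ be the cokernel of the monomorphism
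\[
P^{(\Lambda)}\longrightarrow P^{(X)}\oplus P^{(\Lambda)}
\]
with components $(-e_\eta)_{\eta\in\Lambda}$ and $d^{(\Lambda)}$. In other words, $M(X,\Lambda)$ arises from $P^{(X)}$ by freely adjoining a factorization of $e_\eta$ through $d$ for each $\eta\in\Lambda$.

Clearly $\pd M(X,\Lambda)\leq1$. The exact sequence $0\to P^{(X)}\to M(X,\Lambda)\to F^{(\Lambda)}\to0$ shows that $M(X,\Lambda)$ is flat. It also shows that $M(X,\Lambda)$ is a submodule of $M(X',\Lambda')$ whenever $X\subseteq X'$ and $\Lambda\subseteq\Lambda'$. For a limit ordinal $\gamma$, we put $M_{<\gamma}=M(\gamma,\Lambda)$, where $\Lambda$ is the set of all ladders whose range is bounded in $\gamma$.
\end{constr}

\begin{lem}\label{l:nonext}
If $\eta$ is a ladder in $\gamma$ with unbounded range, then $e_\eta\colon P\to M_{<\gamma}$ does not factor through $d$.
\end{lem}

\begin{proof}
Define $r\colon P^{(\gamma)}\to P$ as the projection onto $F_n$ on the $\eta(n)$th copy of $P$, for each $n<\omega$, and as zero on all other copies. Then $re_\eta=1_P$.

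Let $\zeta$ be a ladder bounded in $\gamma$. For all but finitely many $n$, we have $\zeta(n)\neq\eta(n)$, and thus $re_\zeta\iota_n=0$. We can therefore define $g\colon P\to P$ by the finite sums
\[
g\iota_n=\sum_{k\geq n}re_\zeta\iota_kf_{k-1}\cdots f_n,
\]
and we get $gd=re_\zeta$. It follows that $r$ extends to a map $r'\colon M_{<\gamma}\to P$. If $e_\eta=td$ for some $t\colon P\to M_{<\gamma}$, then $r'td=1_P$. This is impossible since $d$ does not split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
Let $I$ be the set of all pairs $i=(X,\Lambda)$ where $X\subseteq\lambda$, $\Lambda$ is a set of ladders in $X$, and both sets have cardinality $<\lambda$. Ordered by componentwise inclusion, $I$ is $\lambda$-directed. The modules $M_i=M(X,\Lambda)$ are flat and $<\lambda$-presented. Their union is $M=M_{<\lambda}$, and $\pd M\leq1$. Let $B$ be the bar complex of this system, and put $\hgt(X,\Lambda)=\sup X<\lambda$.

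Suppose that $m\geq1$, $\aleph_m\leq\lambda$ and $\pd_\lambda M<m$. By Lemma~\ref{l:bar}(2), there is $s\colon B_{m-1}\to B_m$ with $\partial s\partial=\partial$ on $B_m$. Apply Lemma~\ref{l:flag}, taking for $z$ the tuple formed by $\C$, the sequence $(F_n,f_n)_{n<\omega}$, the system $(M_i)_{i\in I}$ with the maps $P^{(X)}\to M_i$, the complex $B$ with its direct sum decompositions, and $s$.

\smallskip

We start by building a cocycle from the ordinals $\gamma_1<\dots<\gamma_m$. Put $\gamma_0=0$ and say that $i\in I$ has \emph{level} $k$ if $\gamma_k\leq\hgt(i)<\gamma_{k+1}$. The level is a monotone function $I\to\{0,\dots,m\}$, and $M_i\subseteq M_{<\gamma_1}$ if $i$ has level $0$. Define $\varphi\colon B_m\to M_{<\gamma_1}$ by
\[
\varphi\bigl(x[i_0,\dots,i_m]\bigr)=\begin{cases}x&\text{if $i_k$ has level $k$ for each $k\leq m$},\\0&\text{otherwise.}\end{cases}
\]
Consider a chain $i_0<\dots<i_{m+1}$. If some level does not occur in it, then $\varphi$ vanishes on all its faces. Otherwise exactly one level occurs twice, at adjacent positions. Then exactly two faces contribute, and they do so with opposite signs. Hence $\varphi\partial_{m+1}=0$. Since $\Img(1-s\partial_m)\subseteq\Ker\partial_m=\Img\partial_{m+1}$, we obtain
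\begin{equation}\label{eq:cob}
\varphi=\varphi s\partial_m.
\end{equation}

\smallskip

Next we choose the chains on which \eqref{eq:cob} will be evaluated. The set $Y_1$ is countable and has no largest element. Let $\eta$ be the $<^*$-least ladder in $Y_1$ whose range is unbounded in $\gamma_1$. By Lemma~\ref{l:flag}(1), $\eta\in N_l$ for all $l\geq2$. For $2\leq k\leq m$, let $\Lambda_k$ be the set of those ladders in $\lambda$ which are elements of $Z_k$. These are ladders in $Y_k$, and $\eta$ is one of them. Put
\[
v_1=(Y_1,\{\eta\}),\qquad v_k=(Y_k,\Lambda_k)\quad(2\leq k\leq m),\qquad u_n=(\{\eta(n)\},\varnothing)\quad(n<\omega).
\]
Then $u_n<v_1<\dots<v_m$ in $I$, the vertex $u_n$ has level $0$, and $v_k$ has level $k$. Each $u_n$ belongs to all the models $N_l$. By Lemma~\ref{l:flag}(1), $v_k\in N_l$ whenever $k\neq l$.

Fix $n<\omega$ and write $x_n=e_\eta\iota_n\colon F_n\to M_{u_n}$. We use the bracket notation for maps as well, so that $x_n[u_n,v_1,\dots,v_m]$ is a map $F_n\to B_m$. Its composite with $\varphi$ is $x_n$. Its composite with $\partial_m$ is
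\[
x_n[v_1,\dots,v_m]+\sum_{k=1}^m(-1)^k\tau_k,\qquad\text{where }\tau_k=x_n[u_n,v_1,\dots,\widehat{v_k},\dots,v_m].
\]

We claim that $\varphi s\tau_k=0$ for each $k$. Since $F_n$ is finitely generated, $s\tau_k\colon F_n\to B_m$ has only finitely many nonzero components. The vertices of the chains which index these components form a finite set. This set is definable from $z$, $n$, $u_n$ and the $v_l$ with $l\neq k$. So it is an element of $N_k$, and hence a subset of $N_k$. The heights of its members then lie in $N_k$, and by Lemma~\ref{l:flag}(3) none of the members has level $k$. The claim now follows from the definition of $\varphi$.

\smallskip

Define $t\colon M_{v_1}\to M_{<\gamma_1}$ by $t(x)=\varphi s(x[v_1,\dots,v_m])$. By \eqref{eq:cob} and the claim, $tx_n=x_n$ for all $n<\omega$. Thus $e_\eta\colon P\to M_{<\gamma_1}$ is the composite of $e_\eta\colon P\to M_{v_1}$ with $t$. The map $e_\eta\colon P\to M_{v_1}$ factors through $d$ by Construction~\ref{con:ladder}, and we have a contradiction with Lemma~\ref{l:nonext}.
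\end{proof}

\appendix
\section{Upper bounds}

The two lemmas below are not new, cf.\ \cite{MR}. Both follow from the theorem of Gruson, Jensen and Simson: over a preadditive category with at most $\aleph_n$ morphisms, each flat module has projective dimension at most $n+1$; see \cite{GJ,Si}. We also use that, for a small full subcategory $\mathcal B$ of an additive category with coproducts, the inclusion of $\mathcal B$ extends to a coproduct-preserving additive functor defined on the direct sums of representable $\mathcal B$-modules.

\begin{lem}\label{l:upper}
Let $R$ be a ring. If a skeleton $\mathcal B$ of the category of $<\lambda$-presented $R$-modules has at most $\aleph_n$ morphisms, then $\pgd_\lambda R\leq n+1$.
\end{lem}

\begin{proof}
Write a given module as the direct limit of a $\lambda$-directed system $\M=(M_i)$ in $\mathcal B$. The bar complex of $(\mathcal B(-,M_i))$ is a projective resolution of a flat $\mathcal B$-module, so it splits in degree $n+2$. Its image in $\Mod R$ is $B(\M)$, and Lemma~\ref{l:bar}(2) applies.
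\end{proof}

\begin{lem}\label{l:CH}
Let $\T$ be a compactly generated triangulated category such that $\T^c$ has a countable skeleton. If $2^{\aleph_0}=\aleph_1$, then $\T$ satisfies $\ARO_{\aleph_1}$.
\end{lem}

\begin{proof}
Put $\lambda=\aleph_1$. The category $\T^\lambda$ arises from $\T^c$ by adding cones and countable coproducts in $\omega_1$ steps. By induction along these steps, $\T(L,L')$ is countable for $L\in\T^c$ and $L'\in\T^\lambda$, and it has at most $2^{\aleph_0}$ elements for $L,L'\in\T^\lambda$. Each step thus adds at most $2^{\aleph_0}$ isomorphism classes, and a skeleton of $\T^\lambda$ has at most $\aleph_1$ morphisms.

Let $H$ be as in $\ARO_\lambda$. Countable coproducts and cones show that the category of elements of $H$ is $\lambda$-filtered. Hence $H=\varinjlim hL_i$ for a $\lambda$-directed system $(L_i)$ in $\T^\lambda$. The bar complex of $(hL_i)$ is a projective resolution of the flat module $H$, so it splits in degree $3$. Therefore so does the bar complex $B$ of $(L_i)$ formed in $\T$, say by means of $s$. Let $X$ be the summand of $B_2$ given by the idempotent $1-\partial_3s$.

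Maps from objects of $\T^\lambda$ factor through countable subcoproducts. So $hB$, augmented by $H$, is a direct limit of contractible complexes, as in the proof of Lemma~\ref{l:bar}. This gives an exact sequence
\[
0\to hX\to hB_1\to hB_0\to H\to0.
\]
The map $B_1\to B_0$ factors through the cone $X'$ of $X\to B_1$, and $hX'\to hB_0$ is a monomorphism with cokernel $H$. Thus $H\cong hZ$, where $Z$ is the cone of $X'\to B_0$.
\end{proof}

\end{document}
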